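\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\Aut{{\rm Aut}} \def\Out{{\rm Out}} \def\Inn{{\rm Inn}}
\def\Id{{\rm Id}} \def\Tr{{\rm Tr}}
\def\Z{{\mathbb Z}} \def\F{{\mathbb F}} \def\Q{{\mathbb Q}} \def\HH{{\mathbb H}}
\def\II{{\mathcal I}} \def\CC{{\mathcal C}} \def\PP{{\mathcal P}}
\def\MM{{\mathcal M}} \def\TT{{\mathcal T}}

\begin{document}

\title{\bf Fixed points and residual $p$ properties of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Paris says that the mapping classes of a punctured oriented surface which act trivially on
homology mod $p$ form a residually $p$ group. We give a short proof which uses neither conjugacy
separability nor Grossman's Property A. The point is to show that an automorphism of a finitely generated
free group or of a surface group is inner as soon as it is inner in the characteristic finite
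$p$-quotients, and this follows from the Lefschetz fixed point theorem applied to finite coverings.
We also give a short independent proof of Paris's other main result, the conjugacy $p$-separability of
surface groups.
\end{abstract}


\section{Introduction}

Throughout, $p$ is an arbitrary prime. A group $G$ is {\it residually $p$} if each of its non-trivial
elements survives in a quotient which is a finite $p$-group. It is {\it conjugacy $p$-separable} if any
two non-conjugate elements remain non-conjugate in some such quotient. As in \cite{Paris}, the elements
of $\Aut(G)$ acting trivially on $H_1(G,\F_p)$ form a subgroup written $I_p(G)$, and
$\II_p(G)=I_p(G)/\Inn(G)$ is its image in $\Out(G)$. By a {\it surface group} we mean the fundamental
group of a closed connected oriented surface.

\bigskip\noindent
Consider such a surface $\Sigma_\rho$, of genus $\rho\ge1$, together with a finite subset $\PP$, possibly
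empty. The isotopy classes of orientation preserving homeomorphisms of the pair $(\Sigma_\rho,\PP)$ form
the {\it mapping class group} $\MM(\Sigma_\rho,\PP)$. Those which act trivially on
$H_1(\Sigma_\rho\setminus\PP,\F_p)$ form a finite index subgroup $\TT_p(\Sigma_\rho,\PP)$. This paper
gives a simple proof of the main theorem of \cite{Paris}.

\bigskip\noindent
{\bf Theorem 1.1} (Paris \cite{Paris}). {\it For all $p$, $\rho\ge 1$ and $\PP$, the group
$\TT_p(\Sigma_\rho,\PP)$ is residually $p$.}

\bigskip\noindent
Put $G=\pi_1(\Sigma_\rho\setminus\PP)$. The natural homomorphism $\MM(\Sigma_\rho,\PP)\to\Out(G)$ is
injective; this is part of the classical Dehn-Nielsen-Baer theorem (see \cite{FarMar}, Theorems 8.1 and
8.8). It sends $\TT_p(\Sigma_\rho,\PP)$ into $\II_p(G)$. So Theorem 1.1 is contained in the next
statement, which is the one we prove.

\bigskip\noindent
{\bf Theorem 1.2} (Paris \cite{Paris}). {\it If $G$ is a finitely generated free group or a surface
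group, then $I_p(G)$ and $\II_p(G)$ are residually $p$.}

\bigskip\noindent
For $G$ free, Lubotzky \cite{Lubot} had shown earlier that $\Out(G)$ is virtually residually $p$. The
difficulty of Theorem 1.2 is to detect a non-inner automorphism in a finite $p$-quotient. Paris does this
in two stages, following Grossman \cite{Gross}. First, a non-inner automorphism moves some conjugacy
class (this is Grossman's Property A). Second, the move can be seen in a finite $p$-quotient, because of
the following theorem.

\bigskip\noindent
{\bf Theorem 1.3} (Paris \cite{Paris}; see also \cite{LynSch} for free groups). {\it Surface groups and
free groups are conjugacy $p$-separable.}

\bigskip\noindent
The proof of Theorem 1.3 fills most of \cite{Paris}, and relies on results of Higman, Stebe and Ivanova
on amalgamated products. Other proofs were found later. That of Boggi and Zalesskii \cite{BogZal} uses the
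homology of $p$-coverings, the $p$-adic solenoid, and a separability theorem for products of two cyclic
subgroups. That of Wilkes \cite{Wilkes} uses a combination theorem coming from actions on pro-$p$ trees.
See also \cite{KobMan} for a geometric and effective treatment of conjugacy separability. In each case
Property A is still required in order to pass to outer automorphisms, and the same two stages appear in
recent work on right-angled Artin groups \cite{FisNg}.

\bigskip\noindent
In Section 2 we replace both stages by one fixed point argument (Proposition 2.3). Suppose that an
automorphism agrees with conjugation by $x$ in a deep enough $p$-quotient. Then $x$ determines a self-map
of a finite covering whose Lefschetz number is not zero. A fixed point of this map allows us to replace
$x$ by an element of a finite set which does not depend on the covering, and the pigeonhole principle
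finishes the proof. Apart from this, we need only two classical lemmas, whose short proofs are included.

\bigskip\noindent
The idea of playing fixed points against a non-zero Euler characteristic comes from Gottlieb's theorem
\cite{Gottl}, that a finite aspherical complex with $\chi\neq0$ has a centerless fundamental group (see
\cite{Nakam} for a pro-$p$ version). Closer to our subject, Koberda \cite{Kober} uses Lefschetz numbers of
deck transformations, and shows that a mapping class which acts like a deck transformation on the
homology of every finite characteristic covering induces an inner automorphism. His paper takes
Grossman's theorem and Theorem 1.3 as known. We are not aware of an earlier use of fixed points to avoid
these results.

\bigskip\noindent
Theorem 1.3 is thus no longer needed for Theorem 1.1. Since it is the technical core of \cite{Paris}, we
give it a short proof as well, in Section 3. As in \cite{BogZal}, we lift geodesics to simple curves and
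compare their homology classes. The simplification is that, in a suitable covering, two crossing geodesics
cannot both close up, so that no separability of double cosets is required. Section 4 contains the proofs
of two standard facts about coverings.


\section{Outer automorphism groups of free groups and surface groups}

For a group $G$, put $D^0G=G$, and let $D^{n+1}G$ be generated by the commutators and the $p$-th powers of
elements of $D^nG$. The following facts are immediate by induction.
\begin{itemize}
\item
A homomorphism $H\to G$ sends $D^nH$ into $D^nG$. In particular $D^nG$ is characteristic, and $D^rG$ is
killed by every homomorphism to an abelian group of exponent dividing $p^r$, such as $H_1(G,\Z/p^r\Z)$.
\item
$D^r(D^nG)=D^{n+r}G$.
\item
If $G$ is finitely generated, then $G/D^nG$ is a finite $p$-group.
\end{itemize}

\bigskip\noindent
Here are the two classical lemmas. The first one, with its proof, goes back to Burnside and Hall
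\cite{Hall}.

\bigskip\noindent
{\bf Lemma 2.1.} {\it If $P$ is a finite $p$-group, then so is $I_p(P)$.}

\bigskip\noindent
{\bf Proof.} Let $x_1,\dots,x_d$ generate $P$, and let $E=x_1D^1P\times\cdots\times x_dD^1P$. A maximal
subgroup of $P$ is normal of index $p$, so it contains $D^1P$. Hence every $d$-tuple in $E$ generates $P$.
Therefore $I_p(P)$ acts freely on $E$, and its order divides $|E|$, which is a power of $p$.
\qed

\bigskip\noindent
The second one is the well-known fact that our groups are themselves residually $p$. A proof is recalled
in Section 4.

\bigskip\noindent
{\bf Lemma 2.2.} {\it If $G$ is a finitely generated free group or a surface group, then
$\cap_{n\ge0}D^nG=\{1\}$.}

\bigskip\noindent
We come to the fixed point argument. Recall the Lefschetz theorem (\cite{Hatch}, Theorem 2C.3): a
continuous self-map $\phi$ of a finite simplicial complex $Y$ has a fixed point if the integer
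$L(\phi)=\sum_i(-1)^i\,\Tr(\phi_*\,|\,H_i(Y,\Q))$ is not zero.

\bigskip\noindent
{\bf Proposition 2.3.} {\it Let $G$ be a finitely generated free group or a surface group, and let
$\alpha\in\Aut(G)$. If $\alpha$ induces an inner automorphism of $G/D^nG$ for every $n$, then $\alpha$ is
inner.}

\bigskip\noindent
{\bf Proof.} If $G$ is abelian, then $\alpha$ is the identity on each $G/D^nG$, so $\alpha=\Id$ by Lemma
2.2. Otherwise $G=\pi_1(X)$, where $X$ is a finite graph or a closed oriented surface with $\chi(X)<0$.
Let $G$ act on the universal covering $\tilde X$. Since $X$ is aspherical, $\alpha$ is induced by a
self-map of $X$, and this has a lift $f:\tilde X\to\tilde X$ satisfying
\[
f(gz)=\alpha(g)f(z)\quad\text{for all } g\in G \text{ and } z\in\tilde X\,.
\]
Choose a compact set $K\subset\tilde X$ whose translates cover $\tilde X$. As the action is properly
discontinuous, the set
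\[
S=\{s\in G\ ;\ f(K)\cap sK\neq\emptyset\}
\]
is finite.

\bigskip\noindent
Fix $n$, and put $N=D^nG$ and $Y=N\backslash\tilde X$. Write $H_1(Y,\Z)\simeq\Z^b$, and choose $r$ with
$p^r>b$. By hypothesis, there is $x\in G$ such that the automorphism $\beta(g)=x^{-1}\alpha(g)x$ satisfies
\begin{equation}\label{cong}
\beta(g)\equiv g\ \text{ mod } D^{n+r}G=D^rN\quad\text{for all } g\in G\,.
\end{equation}
The map $f'=x^{-1}f$ satisfies $f'(gz)=\beta(g)f'(z)$. Since $\beta(N)=N$, it descends to a map
$\phi:Y\to Y$, which induces the automorphism $\beta|_N$ of $\pi_1(Y)=N$ up to conjugation. In particular
$\phi$ is a homotopy equivalence.

\bigskip\noindent
{\bf Claim 1.} {\it $\phi$ has a fixed point.}

\bigskip\noindent
{\bf Proof of Claim 1.} By (\ref{cong}), the action of $\phi$ on $H_1(Y,\Z)$ is the identity mod $p^r$.
Hence
\[
L(\phi)\equiv 1-b+\varepsilon\ \text{ mod } p^r\,,
\]
where $\varepsilon=0$ if $Y$ is a graph, and $\varepsilon=\deg\phi=\pm1$ if $Y$ is a surface. In both
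cases
\[
-p^r<-b\le 1-b+\varepsilon\le\chi(Y)<0\,,
\]
so $L(\phi)\neq0$.

\bigskip\noindent
{\bf Claim 2.} {\it There is $s\in S$ such that $\alpha(g)\equiv sgs^{-1}$ {\rm mod} $N$ for all
$g\in G$.}

\bigskip\noindent
{\bf Proof of Claim 2.} Claim 1 gives $z\in\tilde X$ with $f'(z)\in Nz$. Every translate of $z$ has the
same property, since, by (\ref{cong}),
\[
f'(gz)=\beta(g)f'(z)\in\beta(g)Nz=Ngz\,.
\]
So we may take $z\in K$. Then $f(z)=sz$ for some $s\in xN$, and this equality shows that $s\in S$.
Finally, $\alpha(g)\equiv xgx^{-1}\equiv sgs^{-1}$ mod $N$ for all $g\in G$.

\bigskip\noindent
The finite set $S$ does not depend on $n$. So one element $s\in S$ satisfies Claim 2 for infinitely many
$n$, and Lemma 2.2 gives $\alpha(g)=sgs^{-1}$ for all $g\in G$.
\qed

\bigskip\noindent
{\bf Proof of Theorem 1.2.} For $n\ge1$, the finite $p$-group $P_n=G/D^nG$ satisfies
$H_1(P_n,\F_p)=H_1(G,\F_p)$. So there are natural homomorphisms
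\[
I_p(G)\to I_p(P_n)\quad\text{and}\quad\II_p(G)\to\II_p(P_n)\,,
\]
whose targets are finite $p$-groups by Lemma 2.1. A non-trivial element of $I_p(G)$ survives in some
$I_p(P_n)$ by Lemma 2.2. A non-trivial element of $\II_p(G)$ survives in some $\II_p(P_n)$ by
Proposition~2.3.
\qed


\section{Conjugacy $p$-separability of surface groups and free groups}

This section is not used in the proofs of Theorems 1.1 and 1.2. It depends only on Lemma 2.2 and on the
following standard construction (compare \cite{Kober}), whose proof is also in Section 4.

\bigskip\noindent
{\bf Lemma 3.1.} {\it Let $Y$ be a closed connected oriented surface, and let $C$ be a union of finitely
many disjoint simple closed curves such that every component of $Y\setminus C$ has positive genus. Then
there is a connected regular covering $Y'\to Y$ with group $\Z/p^2\Z$ in which each curve of $C$ lifts to
$p^2$ closed curves, and such that the complement of any one or two of all these lifts is connected.}

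\bigskip\noindent
{\bf Proposition 3.2.} {\it Let $G$ be a surface group, and let $g,h\in G$. If $g$ and $h$ are conjugate
in $G/D^nG$ for every $n$, then they are conjugate in $G$.}

\bigskip\noindent
{\bf Proof.} If $G$ is abelian, or if $g$ or $h$ is trivial, this follows from Lemma 2.2. So let
$g,h\neq1$, and let $G$ act on $\HH^2$ as the fundamental group of a closed hyperbolic surface. Each
$u\in G\setminus\{1\}$ translates along an axis $A_u$, by a distance at least $\delta$, where $\delta>0$
does not depend on $u$. We say that two axes {\it cross} if they meet in exactly one point. In that case
the two elements do not commute, since commuting elements have the same axis. Let $\CC$ be the union of
the conjugacy classes of $g$ and $h$, and let $\lambda$ be the larger of their translation lengths.

\bigskip\noindent
{\bf Step 1.} {\it There is $n$ such that $[u,v]\notin D^nG$ whenever $u,v\in\CC$ have crossing axes.}

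\bigskip\noindent
Fix a compact set $K$ whose translates cover $\HH^2$. After conjugating $u$ and $v$ simultaneously, the
crossing point lies in $K$. Then $u$ and $v$ move a point of $K$ by at most $\lambda$, which leaves
finitely many pairs $(u,v)$. Apply Lemma 2.2 to their commutators.

\bigskip\noindent
Choose $r$ with $p^r>2\lambda/\delta$. The numbers $n$ and $r$ depend only on $\CC$, so, replacing $h$ by a
conjugate, we may assume that
\begin{equation}\label{gh}
g\equiv h\ \text{ mod } D^{n+2+r}G\,.
\end{equation}
Put $H=\langle g\rangle\, D^nG$ and $Y=H\backslash\HH^2$. Then $Y$ is a closed surface, and $g,h\in H$.

\bigskip\noindent
{\bf Step 2.} {\it The images $a$ and $b$ of $A_g$ and $A_h$ in $Y$ are simple closed geodesics, either
equal or disjoint.}

\bigskip\noindent
The group $H/D^nG$ is cyclic. So, by Step 1, no two elements of $\CC\cap H$ have crossing axes. In
particular, no two of the $H$-translates of $A_g$ and $A_h$ cross, which is the assertion.

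\bigskip\noindent
Orient $a$ and $b$, in the same way if they are equal. Then $g$ and $h$ are freely homotopic in $Y$ to
$a^k$ and $b^l$, where
\begin{equation}\label{kl}
k\neq0\,,\quad l\neq0\,,\quad |k|+|l|\le 2\lambda/\delta<p^r\,.
\end{equation}

\bigskip\noindent
{\bf Step 3.} {\it Every component of $Y\setminus(a\cup b)$ has positive genus.}

\bigskip\noindent
Cut $Y$ along $a\cup b$. The pieces are hyperbolic with geodesic boundary, so they have negative Euler
characteristic, and it is enough to see that each has at most two boundary circles. This is clear if
$a=b$. Suppose $a\neq b$. Since $D^{n+r}G\subset D^rH$, (\ref{gh}) gives $k[a]=l[b]$ in
$H_1(Y,\Z/p^r\Z)$. A piece with three or more boundary circles would lie on both sides of $a$ or on both
sides of $b$. Some closed curve would then meet $a\cup b$ transversely in a single point. Intersecting with
this curve, we would get $k\equiv0$ or $l\equiv0$ mod $p^r$, contrary to (\ref{kl}).

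\bigskip\noindent
{\bf Step 4.} {\it We have $a=b$ and $k=l$.}

\bigskip\noindent
Let $Y'=H'\backslash\HH^2$ be the covering of $Y$ given by Lemma 3.1 for $C=a\cup b$. Then $g,h\in H'$,
and they are freely homotopic in $Y'$ to ${a'}^k$ and ${b'}^l$, where $a'$ and $b'$ are lifts of $a$ and
$b$. Since $D^{n+2}G\subset D^2H\subset H'$, (\ref{gh}) gives $g\equiv h$ mod $D^rH'$, and thus
\[
k[a']=l[b']\quad\text{in } H_1(Y',\Z/p^r\Z)\,.
\]
As $Y'\setminus(a'\cup b')$ is connected, some closed curve meets $a'\cup b'$ transversely in a single
point, which lies on $a'$. Intersect with this curve. If $a'\neq b'$, we get $k\equiv0$ mod $p^r$, contrary
to (\ref{kl}). So $a'=b'$, hence $a=b$, and we get $k\equiv l$ mod $p^r$. By (\ref{kl}), $k=l$.

\bigskip\noindent
Thus $g$ and $h$ are freely homotopic in $Y$, that is, conjugate in $H$.
\qed

\bigskip\noindent
{\bf Proof of Theorem 1.3.} Proposition 3.2 settles surface groups. Let $g,h$ be non-conjugate elements of
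a free group $F$. They lie in a free factor $F_0=F(x_1,\dots,x_\rho)$ of finite rank, onto which $F$
retracts. The group $F_0$ is also a retract of
\[
G=\langle x_1,y_1,\dots,x_\rho,y_\rho\ |\ [x_1,y_1]\cdots[x_\rho,y_\rho]=1\rangle
\]
(kill the $y_i$), so $g$ and $h$ are not conjugate in $G$. For a suitable $n$, their images under
$F\to F_0\to G\to G/D^nG$ are therefore not conjugate.
\qed


\section{Two lemmas on coverings}

It remains to prove Lemmas 3.1 and 2.2. No other result of the previous sections is used here. The second
proof is a variant of Hempel's argument \cite{Hempel} for residual finiteness.

\bigskip\noindent
{\bf Proof of Lemma 3.1.} In each component $W$ of $Y\setminus C$, choose an oriented simple closed curve
$d_W$ which does not separate $W$. Algebraic intersection with $\sum_Wd_W$ defines a homomorphism
$\pi_1(Y)\to\Z/p^2\Z$, which vanishes on the curves of $C$ and is onto on each $\pi_1(W)$. In the
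associated covering $Y'$, each curve of $C$ therefore has $p^2$ closed lifts, and the preimage $W'$ of each
$W$ is connected. If a curve of $C$ has $W_1$ and $W_2$ on its two sides, then any one of its lifts joins
$W_1'$ to $W_2'$. Since $p^2>2$, removing one or two lifts leaves at least one above each curve. As $Y$ is
connected, so is what remains of $Y'$.
\qed

\bigskip\noindent
{\bf Proof of Lemma 2.2.} Write $G=\pi_1(X)$, where $X$ is a finite simplicial graph or a triangulated
closed oriented surface, and suppose that $R=\cap_{n\ge0}D^nG$ is not trivial. Take a shortest closed edge
path in $R\backslash\tilde X$ which is not null-homotopic. It is embedded, for otherwise it would split
into two shorter closed paths, one of them not null-homotopic. By the definition of $R$, its finitely many
vertices keep distinct images in $Y=D^nG\backslash\tilde X$ for large $n$. So we obtain an embedded circle
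$c\subset Y$ which represents a non-trivial element $g\in R$.

\bigskip\noindent
If $Y$ is a graph, or a surface not separated by $c$, then $[c]\neq0$ in $H_1(Y,\F_p)$, so
$g\notin D^{n+1}G$. Otherwise both sides of $c$ have positive genus, because $g\neq1$. Lemma 3.1 then gives
a covering $Y'$ of $Y$, with $\pi_1(Y')\supset D^{n+2}G$, in which $g$ is represented by a non-separating
simple closed curve. So $g$ is not in $D^1\pi_1(Y')$, which contains $D^{n+3}G$. Both cases contradict
$g\in R$.
\qed


\begin{thebibliography}{99}

\bibitem{BogZal}
{\bf M. Boggi, P. Zalesskii.}
{\it Characterizing closed curves on Riemann surfaces via homology groups of coverings.}
arXiv:1111.2373.

\bibitem{FarMar}
{\bf B. Farb, D. Margalit.}
{\it A primer on mapping class groups.}
Princeton Mathematical Series, 49. Princeton University Press, Princeton, NJ, 2012.

\bibitem{FisNg}
{\bf S.P. Fisher, A. Ng.}
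{\it Outer automorphism groups and the Atiyah Conjecture.}
arXiv:2606.19606.

\bibitem{Gottl}
{\bf D.H. Gottlieb.}
{\it A certain subgroup of the fundamental group.}
Amer. J. Math. {\bf 87} (1965), 840--856.

\bibitem{Gross}
{\bf E.K. Grossman.}
{\it On the residual finiteness of certain mapping class groups.}
J. London Math. Soc. (2) {\bf 9} (1974/75), 160--164.

\bibitem{Hall}
{\bf P. Hall.}
{\it A contribution to the theory of groups of prime-power order.}
Proc. London Math. Soc. (2) {\bf 36} (1934), 29--95.

\bibitem{Hatch}
{\bf A. Hatcher.}
{\it Algebraic topology.}
Cambridge University Press, Cambridge, 2002.

\bibitem{Hempel}
{\bf J. Hempel.}
{\it Residual finiteness of surface groups.}
Proc. Amer. Math. Soc. {\bf 32} (1972), 323.

\bibitem{Kober}
{\bf T. Koberda.}
{\it Asymptotic linearity of the mapping class group and a homological version of the Nielsen-Thurston
classification.}
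arXiv:0902.2810.

\bibitem{KobMan}
{\bf T. Koberda, J. Mangahas.}
{\it An effective algebraic detection of the Nielsen-Thurston classification of mapping classes.}
arXiv:1312.6141.

\bibitem{Lubot}
{\bf A. Lubotzky.}
{\it Normal automorphisms of free groups.}
J. Algebra {\bf 63} (1980), no. 2, 494--498.

\bibitem{LynSch}
{\bf R.C. Lyndon, P.E. Schupp.}
{\it Combinatorial group theory.}
Springer-Verlag, Berlin, 1977.

\bibitem{Nakam}
{\bf H. Nakamura.}
{\it On the pro-$p$ Gottlieb theorem.}
Proc. Japan Acad. Ser. A Math. Sci. {\bf 68} (1992), 279--282.

\bibitem{Paris}
{\bf L. Paris.}
{\it Residual $p$ properties of mapping class groups and surface groups.}
Trans. Amer. Math. Soc. {\bf 361} (2009), 2487--2507. arXiv:math/0703703.

\bibitem{Wilkes}
{\bf G. Wilkes.}
{\it Virtual pro-$p$ properties of 3-manifold groups.}
arXiv:1607.04088.

\end{thebibliography}
\end{document}
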